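\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\ulim}{\lim_{\mathcal U}}

\title{On the uniform spectral gap for moduli spaces\\ of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magee proved that the congruence covers of a connected component of a stratum of abelian differentials have a uniform spectral gap, in analogy with Selberg's $\frac3{16}$ Theorem. We give a short proof. It uses no symbolic coding and no transfer operators, and it does not assume a spectral gap for the stratum itself.
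\end{abstract}

\section{Introduction}

Write $X(q)$ for the quotient of the hyperbolic plane by the level $q$ principal congruence subgroup of $\SL_2(\Z)$, and $\lambda_1(X(q))$ for the bottom of the non-zero spectrum of its Laplacian. These surfaces become arbitrarily large, yet $\lambda_1$ stays away from zero.

\begin{thm}[Selberg \cite{SEL}]
The bound $\lambda_1(X(q))\ge\frac3{16}$ holds at every level $q$.
\end{thm}

Selberg conjectured the bound $\frac14$. Equivalently, the complementary series representations $\Comp^u$, $0<u<1$, of $\SL_2(\R)$ should not occur in $L^2$ of any congruence quotient.

The space $\SL_2(\Z)\backslash\SL_2(\R)$ parameterizes flat tori of area one, and the same questions make sense in higher genus. Fix a closed oriented surface $S$ of genus $g\ge2$, and a connected component $\M$ of a stratum of unit area abelian differentials on $S$. Dividing only by those mapping classes that act trivially on $H_1(S,\Z/q\Z)$ produces a finite cover $\M(q)\to\M$. The group $\SL_2(\R)$ acts on $\M(q)$, preserving the probability measure $\nu_q$ that lifts the Masur--Veech measure. The diagonal subgroup acts as the Teichm\"uller flow. The hyperbolic Laplacians of the orbits form the \emph{foliated Laplacian} on $\SO(2)\backslash\M(q)$, and $\lambda_1(\M(q))$ denotes the infimum of its non-zero spectrum. The following conjecture is recorded in \cite{MAGEE}.

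\begin{conjecture}[Yoccoz]
No complementary series occurs in $L^2(\M(q))$. Equivalently, $\lambda_1(\M(q))\ge\frac14$.
\end{conjecture}

Our purpose is to give a simple proof of the following step towards it.

\begin{thm}[{Magee \cite[Theorem 1.4]{MAGEE}}]\label{main}
Given $\M$, there are $\epsilon,\eta>0$ and a positive integer $Q_0$ with the following properties for every $q$ coprime to $Q_0$.
\begin{description}
\item[A.] $\lambda_1(\M(q))\ge\epsilon$.
\item[B.] No $\Comp^u$ with $u\in(1-\eta,1)$ lies in the support of the measure that decomposes $L^2(\M(q),\nu_q)$ into irreducible representations.
\item[C.] Correlations of compactly supported $C^1$ functions under the Teichm\"uller flow on $\M(q)$ decay exponentially, at a rate that does not depend on $q$.
\end{description}
\end{thm}

Part {\bf C} is made precise in Theorem \ref{thm:decay}. The proof gives Parts {\bf A} and {\bf B} for all $q$, since $Q_0$ serves only to make $\M(q)$ connected.

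The case $q=1$ is due to Avila, Gou\"ezel and Yoccoz \cite{AGY}, who used Rauzy induction and Dolgopyat's method. Avila and Gou\"ezel \cite{AG} gave a second proof, with finer conclusions, by constructing anisotropic Banach spaces. Hamenst\"adt \cite{HAM} gave another by means of a different coding. These results concern one space at a time. To obtain uniformity in $q$, Magee carries the Dolgopyat argument of \cite{AGY} over to twisted transfer operators, and combines it with two decoupling arguments, property (T) for Rauzy--Veech groups, and the quasirandomness of $\Sp_{2g}(\Z/q\Z)$. That method was extended to relative homology in \cite{MR}. We know of no other proof of Theorem \ref{main}.

We use none of these spectral gap or mixing theorems. Apart from the basic structure of $\M$, we quote three facts about it: the qualitative hyperbolicity of the flow, the Eskin--Masur height function, and the finite index of the monodromy group in $\Sp_{2g}(\Z)$. The first two are also the geometric inputs of \cite{AG}. The third is a weak form of the group theoretic input of \cite{MAGEE}. The argument is by compactness, so it gives no numerical value for $\epsilon$.

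\subsection{The ideas of the proof}

Functions on $\M(q)$ are sections of a flat unitary bundle over $\M$. We show that \emph{a spectral gap for the holonomy of any such bundle implies a spectral gap for $\SL_2(\R)$ on its sections} (Theorem \ref{thm:transfer}). Property (T) lets us apply this once, to the direct sum over all $q$, and uniformity is then automatic. For the Laplacian of a compact manifold this principle is due to Brooks \cite{BROOKS} and Burger \cite{BURGER}. As Magee points out, the obstacle in the present setting is that the foliated Laplacian is not elliptic: a section can be nearly invariant under $\SL_2(\R)$ and still oscillate rapidly across the orbits.

Suppose that $f_n$ is an almost invariant sequence of sections. We ask where its mass goes. There are three possibilities.

\emph{High frequencies.} Mass that oscillates faster and faster is recorded by a measure on the bundle of cotangent directions, the defect measure of G\'erard \cite{GERARD} and Tartar \cite{TARTAR}. This measure is $\SL_2(\R)$-invariant. By hyperbolicity, every covector in its support annihilates the stable or the unstable space. No non-zero covector keeps this property under all rotations, so the measure is zero. This is our substitute for ellipticity.

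\emph{Low frequencies.} Mass that does not oscillate survives in a weak limit, which is an invariant section of a limiting flat bundle. By the argument of Hopf \cite{HOPF} this section is parallel, and the gap for the holonomy forces it to vanish.

\emph{The cusp.} The Schur test, weighted by the Eskin--Masur function, shows that the mass cannot all escape to infinity.

The closest precedent for the first step is the work of DeWitt and Dolgopyat \cite{DD}; see also Bedrossian, Flynn and Punshon-Smith \cite{BFP}. They use pseudodifferential operators to control high frequencies for random diffeomorphisms of a closed manifold that expand covectors on average. The device of turning almost invariant vectors into an invariant measure on a projective space of frequencies is older. It is the standard proof of relative property (T) for $\SL_2(\R)\ltimes\R^2$ \cite[\S1.4]{BHV}.

\section{Background}

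\subsection{Abelian differentials and period coordinates}

We refer to \cite[\S2.2]{AGY} for the facts in this subsection. Put $G=\SL_2(\R)$, $K=\SO(2)$ and $a_t=\mathrm{diag}(e^t,e^{-t})$, and let $k_\theta\in K$ be the rotation by $\theta$. Let $\Sigma\subset S$ be the set of zeros. The mapping class group $\Gamma$ of $(S,\Sigma)$ acts properly on the Teichm\"uller space of unit area differentials with the prescribed zeros, which is a smooth manifold. Fix a connected component $Y$ of this manifold lying over $\M$, and let $\Lambda\le\Gamma$ be its stabilizer. Thus
\[
\M=\Lambda\backslash Y .
\]
We work on $Y$ throughout, so orbifold points play no role.

Let $H=H^1(S,\Sigma;\R)$, and let $\wedge$ be the intersection form pulled back from $H^1(S,\R)$. The real and imaginary parts of a differential give local coordinates $p=(x,y)\in H\times H$ on the cone $\hat Y=\R_{>0}Y$, in which $Y$ is the hypersurface $x\wedge y=1$. The group $\mathrm{GL}_2^+(\R)$ acts on $\hat Y$, commuting with $\Lambda$, and in coordinates this is the linear action on $H\otimes\R^2$.

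A $\Lambda$-invariant Radon measure $\mu$ on a locally compact space with a proper $\Lambda$-action has a quotient $\bar\mu$, determined by
\[
\int\phi\,d\mu=\int\sum_{\gamma\in\Lambda}\phi\circ\gamma\,d\bar\mu .
\]
The Masur--Veech measure $\nu$ on $Y$ is smooth, positive and $\Lambda\times G$-invariant. Its quotient is finite \cite{MASUR,VEECH}, and we normalize $\bar\nu(\M)=1$. For each compact $L\subset\M$ we fix a cutoff $0\le\phi_L\in C_c^\infty(Y)$ such that
\begin{equation}\label{eq:cutoff}
\Phi_L:=\sum_{\gamma\in\Lambda}\phi_L\circ\gamma\quad\text{satisfies}\quad \mathbf 1_L\le\Phi_L\le1 .
\end{equation}

Distances $d$ and $C^1$ norms refer to the Finsler metric
\begin{equation}\label{eq:finsler}
\|(v,w)\|_p=\sup_{c}\frac{|v(c)+iw(c)|}{|x(c)+iy(c)|},
\end{equation}
where $c$ runs over the saddle connections of $p=(x,y)$. This metric is continuous and $\Lambda\times K$-invariant. The vector field $\partial_\theta=(-y,x)$ generating $K$ has norm one.

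\subsection{Flat bundles and congruence covers}\label{sec:bundles}

Let $\rho$ be a unitary representation of $\Lambda$ on a separable Hilbert space $(V,|\cdot|)$. We write $L^2(\M;\rho)$ for the space of measurable $f:Y\to V$ with
\[
f\circ\gamma=\rho(\gamma)f\quad(\gamma\in\Lambda),\qquad \|f\|^2:=\int_\M|f|^2\,d\bar\nu<\infty .
\]
The group $G$ acts unitarily on it by composition. The constant sections are the $\Lambda$-invariant vectors of $V$, and $L^2_0(\M;\rho)$ denotes their orthogonal complement. By properness, each relatively compact $B\subset Y$ has a constant $C_B$ with
\begin{equation}\label{eq:local}
\int_B|f|^2\,d\nu\le C_B\|f\|^2 .
\end{equation}

Let $\Gamma(q)$ be the kernel of the action of $\Gamma$ on $H_1(S,\Z/q\Z)$, and put $\Gamma_q=\Gamma/\Gamma(q)$. By definition $\M(q)=\Gamma(q)\backslash\Gamma Y$. The map $(p,\gamma)\mapsto\gamma^{-1}p$ identifies this space with $\Lambda\backslash(Y\times\Gamma_q)$. Hence
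\[
L^2(\M(q),\nu_q)\cong L^2(\M;\rho_q)
\]
as representations of $G$, where $\rho_q$ is the action of $\Lambda$ on $\ell^2(\Gamma_q)$ by left translation. Constant sections correspond to locally constant functions, and $\M(q)$ is connected if $\Lambda$ maps onto $\Gamma_q$.

\subsection{The Teichm\"uller flow}

For an angle $\theta$ define a subbundle of $TY$ by
\[
E_\theta(p)=T_pY\cap\{(v\cos\theta,v\sin\theta):v\in H\}.
\]
The rotation $k_\alpha$ carries $E_\theta$ to $E_{\theta+\alpha}$. The flow preserves the unstable and stable bundles $E^u=E_0$ and $E^s=E_{\pi/2}$. One reads off from \eqref{eq:finsler} that for $t\ge0$ the map $a_t$ does not decrease norms on $E^u$, and that
\[
c_t(p):=\big\|Da_t|_{E^s(p)}\big\|\le1 .
\]
Strict contraction goes back to Veech \cite{VEECH2} and Forni \cite{FORNI}.

\begin{thm}[{Forni; in this form \cite[Proposition 4.3]{AG}}]
For each compact $L\subset\M$ there is $T$ such that $c_t(p)\le\frac12$ whenever the orbit segment $(a_sp)_{0\le s\le t}$ starts and ends over $L$ and spends time at least $T$ over $L$.
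\end{thm}

A recurrent orbit in $\M$ spends infinite time in a compact neighborhood of its starting point, and $c_t$ is submultiplicative along orbits. So for \emph{every} finite flow-invariant measure on $\M$, Poincar\'e recurrence gives
\begin{equation}\label{eq:contract}
\lim_{t\to\infty}c_t(p)=0\quad\text{for almost every }p .
\end{equation}
No rate of convergence will be needed. Our only information about the cusp is the following.

\begin{thm}[{Eskin--Masur \cite{EM}, Athreya \cite{ATH}; see \cite[Proposition 2.13, Remark 2.14]{EMM}}]\label{thm:height}
There are $\tau,b>0$ and a $K$-invariant measurable function $\Omega:\M\to[1,\infty)$ with relatively compact sublevel sets such that
\[
\int_K\Omega(a_\tau kp)\,dk\le\tfrac14\Omega(p)+b\qquad(p\in\M).
\]
\end{thm}

\subsection{Unitary representations}

A sequence of unit vectors $v_n$ in a unitary representation $\pi$ is \emph{almost invariant} if $\pi(h)v_n-v_n\to0$ uniformly for $h$ in compact sets. We say that $\pi$ has a \emph{spectral gap} if no such sequence is orthogonal to the invariant vectors. For a representation $(\rho,V)$ of $\Lambda$, this means that there are a finite set $F\subset\Lambda$ and a constant $C$ with
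\begin{equation}\label{eq:gap}
|v-\Pi v|\le C\sum_{\gamma\in F}|\rho(\gamma)v-v|\qquad(v\in V),
\end{equation}
where $\Pi$ is the orthogonal projection onto the invariant vectors.

We recall three standard facts about $G$. See \cite[\S3.4]{AG} and \cite[Chapter V]{HT} for the first two, and \cite{RATNER,CHH} or \cite[Chapter V]{HT} for the third.
\begin{description}
\item[(R1)] As $u\to1$, $\Comp^u$ tends to the trivial representation in the Fell topology. So a representation whose support contains $\Comp^u$ for $u$ arbitrarily close to $1$ has an almost invariant sequence.
\item[(R2)] The foliated Laplacian is the Casimir operator on $K$-invariant vectors. It acts by $(1-u^2)/4$ in $\Comp^u$, and by a scalar $\ge\frac14$ in the other non-trivial irreducible representations that have such vectors.
\item[(R3)] For each $\eta>0$ there are $C,\delta>0$ as follows. If $\pi$ has no non-zero invariant vector and no $\Comp^u$ with $u>1-\eta$ in its support, then $|\langle\pi(a_t)v,w\rangle|\le Ce^{-\delta|t|}\|v\|\|w\|$ for all $K$-eigenvectors $v,w$.
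\end{description}

\subsection{The monodromy group}

The \emph{monodromy group} of $\M$ is the image of $\Lambda$ in $\Sp(H_1(S,\Z))\cong\Sp_{2g}(\Z)$.

\begin{thm}[{Avila--Matheus--Yoccoz \cite{AMY}, Guti\'errez-Romo \cite[Corollary 1.2]{GR}}]\label{thm:monodromy}
The monodromy group has finite index in $\Sp_{2g}(\Z)$.
\end{thm}

Since $g\ge2$, the monodromy group therefore has Kazhdan's property (T) \cite[Theorems 1.5.3 and 1.7.1]{BHV}. That is, all its unitary representations have a spectral gap.

Let $Q_0$ be the index of its normal core in $\Sp_{2g}(\Z)$. If $T$ is a symplectic transvection, then $T^{Q_0}$ lies in the monodromy group and $T^q\equiv1\bmod q$. Transvections generate $\Sp_{2g}(\Z)$. So for $q$ coprime to $Q_0$ the group $\Lambda$ maps onto $\Gamma_q$, and $\M(q)$ is connected.

\section{Spectral gap and decay of correlations}

\subsection{The main technical results}

We prove Part {\bf C} of Theorem \ref{main} in the following form, for bounded functions with bounded derivative.

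\begin{thm}\label{thm:decay}
There are $C,\delta>0$ such that for all $q$ coprime to $Q_0$, all $v,w\in C^1(\M(q))$ and all $t\ge0$,
\[
\left|\int v\cdot(w\circ a_t)\,d\nu_q-\int v\,d\nu_q\int w\,d\nu_q\right|\le Ce^{-\delta t}\|v\|_{C^1}\|w\|_{C^1}.
\]
\end{thm}

Magee gives $\M(q)$ total mass $|\Gamma_q|\le q^{4g^2}$. Multiplying our inequality by this number yields \cite[Theorem 3.5]{MAGEE}, with no condition on the supports. Everything will be deduced from the next theorem, in which $q$ does not appear.

\begin{thm}\label{thm:transfer}
If the unitary representation $\rho$ of $\Lambda$ has a spectral gap, then the representation of $G$ on $L^2_0(\M;\rho)$ has no almost invariant sequence.
\end{thm}

\begin{proof}[Passage from Theorem \ref{thm:transfer} to Theorems \ref{main} and \ref{thm:decay}]
The representation $\rho=\bigoplus_{q\ge1}\rho_q$ factors through the monodromy group, so it has a spectral gap. Hence
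\[
L^2_0(\M;\rho)=\bigoplus_{q\ge1}L^2_0(\M;\rho_q)
\]
has no almost invariant sequence. By (R1) there is $\eta\in(0,1)$ such that its support contains no $\Comp^u$ with $u>1-\eta$. As $G$ acts trivially on constant sections, Part {\bf B} follows for all $q$. By (R2), so does Part {\bf A}, with $\epsilon=(1-(1-\eta)^2)/4$.

Now let $q$ be coprime to $Q_0$. Then $\M(q)$ is connected, so $L^2_0(\M;\rho_q)$ is the space of functions of mean zero. Expand $v-\int v\,d\nu_q=\sum_{j\in\Z}v_j$, where $v_j\circ k_\theta=e^{ij\theta}v_j$. By Cauchy--Schwarz and Parseval,
\[
\sum_j\|v_j\|\le\Big(\sum_j\frac1{1+j^2}\Big)^{1/2}\big(\|v\|^2+\|\partial_\theta v\|^2\big)^{1/2}\le2\|v\|_{C^1}.
\]
Expand $w$ in the same way, apply (R3) to each pair of components, and sum. This proves Theorem \ref{thm:decay}.
\end{proof}

\subsection{Almost invariant sections}

For the rest of the paper, $(\rho,V)$ is a unitary representation of $\Lambda$ and $(f_n)$ is an almost invariant sequence in $L^2(\M;\rho)$. To avoid extracting subsequences we fix a non-principal ultrafilter $\mathcal U$ on the positive integers, so that every bounded sequence of numbers has a limit $\ulim$. Let $L^2_c(Y)$ be the space of compactly supported scalar $L^2$ functions. We call $(f_n)$ \emph{oscillating} if
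\[
\ulim\left|\int_Y\phi f_n\,d\nu\right|=0\qquad\text{for every }\phi\in L^2_c(Y).
\]

\begin{prop}[High frequencies]\label{prop:high}
If $(f_n)$ is oscillating, then $\ulim\int_L|f_n|^2d\bar\nu=0$ for every compact $L\subset\M$.
\end{prop}

\begin{prop}[Low frequencies]\label{prop:low}
If $\rho$ has a spectral gap and all the $f_n$ lie in $L^2_0(\M;\rho)$, then $(f_n)$ is oscillating.
\end{prop}

\begin{prop}[The cusp]\label{prop:cusp}
There is a compact $L\subset\M$ with $\ulim\int_L|f_n|^2d\bar\nu>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
An almost invariant sequence in $L^2_0(\M;\rho)$ would be oscillating by Proposition \ref{prop:low}. The conclusions of Propositions \ref{prop:high} and \ref{prop:cusp} would then contradict each other.
\end{proof}

The three propositions are proved, independently of one another, in the three remaining sections.

\section{High frequencies and the defect measure}

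Let $S^*Y=(T^*Y\setminus0)/\R_{>0}$ be the bundle of cotangent directions. A diffeomorphism $h$ of $Y$ acts on it by $h\xi=\xi\circ(Dh)^{-1}$.

\subsection{Invariant measures on cotangent directions}

\begin{lem}\label{lem:span}
If $\theta_1,\theta_2,\theta_3$ are distinct modulo $\pi$, then the spaces $E_{\theta_i}(p)$ span $T_pY$.
\end{lem}

\begin{proof}
Let $p=(x,y)$ and $H_0=\{v\in H:v\wedge x=v\wedge y=0\}$, so that $H=\R x\oplus\R y\oplus H_0$. The space $T_pY=\{(v,w):v\wedge y+x\wedge w=0\}$ is spanned by $H_0\times H_0$ and the three vectors $(y,0)$, $(-x,y)$, $(0,x)$. Write $c=\cos\theta$ and $s=\sin\theta$. Then $E_\theta(p)$ contains $(cv,sv)$ for all $v\in H_0$, so two angles suffice to span $H_0\times H_0$. Taking $v=cy-sx$, we see that $E_\theta(p)$ also contains
\[
c^2(y,0)+cs(-x,y)-s^2(0,x).
\]
The three triples $(c^2,cs,s^2)$ given by the $\theta_i$ are linearly independent, by Vandermonde's determinant.
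\end{proof}

\begin{lem}\label{lem:nomeasure}
Let $m$ be a $\Lambda\times G$-invariant Radon measure on $S^*Y$ whose quotient $\bar m$ is finite. Then $m=0$.
\end{lem}

\begin{proof}
Let $U\subset S^*Y$ be the open set of directions that vanish identically on neither $E^u$ nor $E^s$. It is invariant under $\Lambda$ and under the flow. Consider the positive $\Lambda$-invariant function
\[
r(\xi)=\frac{\|\xi|_{E^u}\|}{\|\xi|_{E^s}\|}\qquad(\xi\in U).
\]
Let $\xi$ be based at $p$ and let $t\ge0$. Replacing $\xi$ by $a_t\xi$ does not increase the numerator, and multiplies the denominator by at least $1/c_t(p)$. So $r(a_t\xi)\le c_t(p)r(\xi)$. By \eqref{eq:contract}, applied to the projection of $\bar m$ to $\M$, we get $r(a_t\xi)\to0$ for almost every $\xi\in U$. Poincar\'e recurrence for $\bar m$ now shows that each set $\{r>1/j\}$ is null. Hence $m(U)=0$, and the support of $m$ does not meet $U$.

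Suppose that $\xi$ lies in the support. Then so does $k_{-\theta}\xi$ for every $\theta$, and therefore $\xi$ vanishes on $E_\theta$ or on $E_{\theta+\pi/2}$. Taking $\theta=0,\frac\pi6,\frac\pi3$ and using Lemma \ref{lem:span} gives $\xi=0$, which is absurd.
\end{proof}

\subsection{The defect measure}

We need only the most basic properties of pseudodifferential operators \cite[\S18.1]{HOR}. Let $\Psi$ be the set of classical pseudodifferential operators of order zero on $Y$ with compactly supported Schwartz kernel.
\begin{description}
\item[(P1)] $\Psi$ is a $*$-algebra of bounded operators on $L^2(Y,\nu)$. The principal symbol $\sigma:\Psi\to C_c^\infty(S^*Y)$ is a surjective $*$-homomorphism. Multiplication by $\phi\in C_c^\infty(Y)$ has symbol $\phi$.
\item[(P2)] If $\sigma(A)=0$, then $A$ is compact.
\item[(P3)] For a diffeomorphism $h$, the operator $A^h:\psi\mapsto(A(\psi\circ h))\circ h^{-1}$ lies in $\Psi$ and has symbol $\sigma(A)\circ h^{-1}$.
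\end{description}
Each $A\in\Psi$ acts on $L^2(Y;V)=L^2(Y)\otimes V$ as $A\otimes1$, with the same norm. We have $A=\chi A\chi$ for some real $\chi\in C_c^\infty(Y)$, so $Af_n$ is defined and compactly supported. The construction that follows is that of \cite{GERARD,TARTAR}. We include it because $V$ may have infinite dimension.

\begin{proof}[Proof of Proposition \ref{prop:high}]
By \eqref{eq:local} we can define a linear functional on $\Psi$ by
\[
\ell(A)=\ulim\int_Y\langle Af_n,f_n\rangle\,d\nu .
\]

\emph{The functional depends only on the symbol.} Let $\sigma(A)=0$, and let $\chi$ be as above. The sequence $\chi f_n$ is bounded in $L^2(Y;V)$. Since $(f_n)$ is oscillating, $\ulim\|R(\chi f_n)\|_{L^2(Y;V)}=0$ for every rank one operator $R$ on $L^2(Y)$. The same then holds for every $R$ of finite rank, and by approximation in norm for every compact $R$. By (P2) it holds for $R=A$, so $\ell(A)=0$. By (P1), $\ell=m\circ\sigma$ for a linear functional $m$ on $C_c^\infty(S^*Y)$.

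\emph{It is a measure.} Let $0\le\beta\in C_c^\infty(S^*Y)$, and take a real $\chi\in C_c^\infty(Y)$ equal to $1$ on the projection of the support of $\beta$. For $\varepsilon>0$ choose $A$ with symbol $\chi\sqrt{\beta+\varepsilon}$. Then
\[
m(\beta)+\varepsilon m(\chi^2)=\ell(A^*A)=\ulim\int_Y|Af_n|^2\,d\nu\ge0 .
\]
Letting $\varepsilon\to0$ shows that $m$ is positive, so it is a Radon measure.

\emph{It is invariant.} For $h$ in $\Lambda$ or $G$, the invariance of $\nu$ gives
\[
\ell(A^h)=\ulim\int_Y\langle A(f_n\circ h),f_n\circ h\rangle\,d\nu .
\]
If $h\in\Lambda$, then $f_n\circ h=\rho(h)f_n$, and the unitary operator $\rho(h)$ commutes with $A$. If $h\in G$, then $f_n\circ h-f_n\to0$ locally in $L^2$ by \eqref{eq:local}. In both cases $\ell(A^h)=\ell(A)$. By (P3), $m$ is $\Lambda\times G$-invariant.

Finally, let $A$ be multiplication by the cutoff $\phi_L$ of \eqref{eq:cutoff}. We obtain
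\begin{equation}\label{eq:mass}
\int\Phi_L\,d\bar m=\ulim\int_\M\Phi_L|f_n|^2\,d\bar\nu\le1 .
\end{equation}
As $L$ is arbitrary, $\bar m$ is finite. So $m=0$ by Lemma \ref{lem:nomeasure}, and \eqref{eq:mass} gives the proposition.
\end{proof}

\section{Low frequencies and the Hopf argument}

\subsection{Invariant sections}

\begin{lem}\label{lem:hopf}
Let $\Lambda$ act unitarily on a separable Hilbert space $W$. Let $f:Y\to W$ be measurable, and suppose that for each $\gamma\in\Lambda$ and $t\in\R$ we have $f\circ\gamma=\gamma f$ and $f\circ a_t=f$ almost everywhere. Then $f$ is almost everywhere constant.
\end{lem}

\begin{proof}
After changing $f$ on a null set, we may assume that both identities hold everywhere \cite[Proposition B.5]{ZIM}. Extend $f$ to $\hat Y$ so that it is constant on rays. It is then invariant under all positive diagonal matrices.

Let $B\times B'$ be a product of balls in a period chart of $\hat Y$. Choose $x\in B$ and $y_0,y_1\in B'$ independently and uniformly at random. For $0\le s\le1$ put
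\[
y_s=(1-s)y_0+sy_1,\qquad p_s=\mathrm{diag}\big(1,(x\wedge y_s)^{-1}\big)\cdot(x,y_s)\in Y .
\]
Then $f(p_s)=f(x,y_s)$. The law of each $p_s$ is absolutely continuous with respect to $\nu$, because $(x,y_s)$ has a density and the rescaling $\hat Y\to Y$ is a submersion. The first coordinate of $p_s$ does not depend on $s$, so the velocity $\dot p_s$ lies in $E^s$. By \eqref{eq:contract} for $\bar\nu$, Fubini's theorem and dominated convergence, almost surely
\begin{equation}\label{eq:asymptotic}
d(a_tp_0,a_tp_1)\le\int_0^1c_t(p_s)\|\dot p_s\|\,ds\longrightarrow0\qquad(t\to\infty).
\end{equation}

Let $\varepsilon>0$. By Lusin's theorem there is a compact $D\subset Y$ on which $f$ is continuous and whose image in $\M$ has measure as close to $1$ as we wish. Since $\bar\nu$ is invariant and the laws of $p_0,p_1$ are absolutely continuous, we can arrange that for every $t$ the event
\[
a_tp_0\in\Lambda D\quad\text{and}\quad a_tp_1\in\Lambda D
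\]
has probability at least $1-\varepsilon$. With probability at least $1-\varepsilon$, it then occurs for infinitely many positive integers $t$.

The function $f$ is uniformly continuous on $\Lambda D$. Indeed, $\Lambda$ acts by isometries on both $Y$ and $W$, and a small neighborhood of $D$ meets only finitely many translates of $D$. Now $|f(p_0)-f(p_1)|=|f(a_tp_0)-f(a_tp_1)|$ for all $t$, so \eqref{eq:asymptotic} shows that $f(p_0)=f(p_1)$ with probability at least $1-\varepsilon$.

As $\varepsilon$ is arbitrary, $f(x,y)$ is essentially independent of $y$ on $B\times B'$. The rotation $k_{\pi/2}$ preserves $\nu$ and $d$, reverses the flow, and exchanges $E^s$ with $E^u$. So by symmetry $f(x,y)$ is also essentially independent of $x$. Thus $f$ is essentially constant near each point of the connected manifold $\hat Y$.
\end{proof}

\subsection{The weak limit}

\begin{proof}[Proof of Proposition \ref{prop:low}]
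Let $V^{\mathcal U}$ be the ultrapower of $V$. This is the Hilbert space of bounded sequences $(v_n)$ in $V$ with inner product $\ulim\langle v_n,w_n\rangle$, modulo the sequences of norm zero. The group $\Lambda$ acts unitarily on it, term by term. Define
\[
T:L^2_c(Y)\to V^{\mathcal U},\qquad T\phi=\Big(\int_Y\phi f_n\,d\nu\Big)_n .
\]
We must show that $T=0$. By \eqref{eq:local}, $T$ is bounded on $L^2(B)$ for each relatively compact Borel set $B$, so the closure $W$ of its range is separable. The equivariance and almost invariance of the $f_n$ give
\begin{equation}\label{eq:T}
T(\phi\circ\gamma^{-1})=\gamma T\phi,\qquad T(\phi\circ a_{-t})=T\phi .
\end{equation}
In particular $W$ is $\Lambda$-invariant.

Let $(e_j)$ be an orthonormal basis of $L^2(B)$ consisting of real functions. For every $J$, Bessel's inequality gives
\[
\sum_{j\le J}|Te_j|^2=\ulim\sum_{j\le J}\Big|\int_Be_jf_n\,d\nu\Big|^2\le C_B .
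\]
So the series $\sum_je_j(\cdot)\,Te_j$ converges in $L^2(B;W)$, and $T$ is integration against its sum on $L^2(B)$. Doing this on each piece of a locally finite partition of $Y$, we obtain a locally square integrable $f:Y\to W$ with $T\phi=\int\phi f\,d\nu$ for all $\phi$. By \eqref{eq:T}, Lemma \ref{lem:hopf} applies to $f$. Hence there is a $\Lambda$-invariant vector $w\in W$ such that
\[
T\phi=\Big(\int_Y\phi\,d\nu\Big)w .
\]

It remains to see that $w=0$. Let $L\subset\M$ be compact and put $v_n=\int\phi_Lf_n\,d\nu$. The class $T\phi_L$ of $(v_n)$ is $\Lambda$-invariant, so the spectral gap \eqref{eq:gap} gives $\ulim|v_n-\Pi v_n|=0$. The function $\Pi f_n$ descends to $\M$, where it has integral zero because $f_n\in L^2_0(\M;\rho)$. Therefore
\[
|\Pi v_n|=\Big|\int_\M(\Phi_L-1)\,\Pi f_n\,d\bar\nu\Big|\le\bar\nu(\M\setminus L)^{1/2}.
\]
It follows that $\bar\nu(L)|w|\le|T\phi_L|\le\bar\nu(\M\setminus L)^{1/2}$. Letting $L$ exhaust $\M$ gives $w=0$.
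\end{proof}

\section{Non-escape of mass}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
Take $\Omega,\tau,b$ from Theorem \ref{thm:height}, and let $L$ be the closure of $\{\Omega\le4b\}$. Let $\mu$ be the law of $k'a_\tau k$, where $k,k'$ are independent and uniform in $K$. It is invariant under inversion, since $a_{-\tau}=k_{\pi/2}a_\tau k_{-\pi/2}$. For a non-negative unit vector $\psi\in L^2(\M)$ we have
\[
\psi(p)\psi(hp)\le\frac12\psi(p)^2\frac{\Omega(hp)}{\Omega(p)}+\frac12\psi(hp)^2\frac{\Omega(p)}{\Omega(hp)} .
\]
The substitution $(p,h)\mapsto(hp,h^{-1})$ preserves $\bar\nu\otimes\mu$ and exchanges the two terms on the right. Integrating and using Theorem \ref{thm:height}, we get
\[
\int_G\langle\psi\circ h,\psi\rangle\,d\mu(h)\le\int_\M\psi^2\Big(\frac14+\frac b\Omega\Big)d\bar\nu\le\frac12+b\int_L\psi^2\,d\bar\nu .
\]
Take $\psi=|f_n|$. Since $\big\||f_n|\circ h-|f_n|\big\|\le\|f_n\circ h-f_n\|$ and $\mu$ has compact support, the left side tends to $1$. Hence $\ulim\int_L|f_n|^2d\bar\nu\ge1/(2b)$.
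\end{proof}

This completes the proof of Theorem \ref{thm:transfer}, and with it that of Theorem \ref{main}.

\end{document}
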